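\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{setspace}
\usepackage{tikz}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{assumptionH}{Assumption H}

\newcommand{\uth}{\underline{\theta}}
\newcommand{\oth}{\bar{\theta}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\onehalfspacing

\title{Continuity without Single-Crossing:\\ Removing a Jump with One Contract}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the continuity theorem of Araujo, Parra and
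Vieira for screening problems in which the Spence--Mirrlees condition
fails along an increasing curve. If the allocation jumps, the principal
adds to the menu one decision from the gap, priced just below the highest
willingness to pay for it. The agent chooses from the enlarged menu, so
all incentive constraints hold by construction. Only types near the jump
switch, and profit rises because the distortion--rent ratio increases in
the decision. The proof needs no truncation lemma, no tuning of the
perturbation and no case analysis of the global constraints.
\end{abstract}

\section{Introduction}\label{sec:intro}

We consider a basic question about optimal screening contracts: whether
nearby types receive nearby decisions. Under the Spence--Mirrlees
condition (SMC), arguments that exclude jumps go back to \citet{MR1978}.
Every monotone allocation is then implementable, so a jump can be
smoothed freely. When the cross derivative $v_{q\theta}$ of the agent's
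utility changes sign along a \emph{dividing curve}, constraints between
distant types may bind, and a local change in the allocation may violate
them.

\citet{AM2010} and \citet{AMV2015} analyze these global constraints and
find that jumps can be profitable. \citet{S2015} studies monotone
solutions and proposes conditions for their continuity; \citet{AVP2022}
point out a problem in a step on which those conditions rest.
\citet[Theorem~1]{APV2026}, henceforth APV, establish continuity for
non-decreasing optima that lie above the dividing curve. They assume that
the relaxed solution also lies above the curve, and that a
\emph{distortion--rent ratio} increases in the decision beyond the
relaxed solution. Theirs is the only earlier proof of this result that we
know. We prove the same theorem, with no added hypothesis, by a simpler
argument.\footnote{References to APV are to the version of October 2026.
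Their Theorem~2 is a separate sufficient condition for optimality, which
they prove in a few lines by weak duality. It plays no part here.}

The idea is to change the menu and let the allocation follow. Suppose the
decision jumps at a type $\tau$, and take any decision $z$ inside the
gap. Type $\tau$ is willing to pay strictly more for $z$ than any other
type. If $z$ is offered at slightly less than that amount, a short band
of types around $\tau$ takes it. Both ends of the band are indifferent,
so the marginal rent added on one side of $\tau$ exactly offsets the
marginal rent removed on the other. This shortens the argument of APV in
three places.
\begin{enumerate}[(1)]
\item \emph{Truncation.} APV begin with a lemma from their supplement,
which places the optimum above the relaxed solution. We do not need it.
Below the relaxed solution the ratio increases automatically, and because
rents offset exactly, the sign of the ratio is irrelevant.
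\item \emph{The band.} APV choose the proportions of the band from a
window defined by four integrals, and expand profit and two rent terms to
first order in its length. Here the price determines the band, and the
gain in profit is the integral of a positive function.
\item \emph{Global constraints.} APV verify the constraints of the new
allocation in cases, according to the order of the two types and their
positions relative to the band. Here every type receives its preferred
item of a menu.
\end{enumerate}

Several ingredients are borrowed. The improved allocation has the same
shape as that of APV, and the use of $v_{qq\theta}>0$ with the
constraints at the two ends of the gap is theirs. Our function $L$ is the
Lagrangian of the isoperimetric problem in \citet{AMV2015}. Adding a
single contract is a known device in the regularity theory of
multidimensional screening, a subject that goes back to \citet{RC1998}
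and \citet{CLR2001}. It appears in unpublished work of Caffarelli and
Lions, presented and extended by \citet{MRZ2023}, who control the set of
switching types with the maximum principle of \citet{L2009}. Inequality
\eqref{eq:max} below is an elementary, strict analogue of that principle.
The theorem of \citet{MRZ2023} assumes a condition that in one dimension
is the SMC, and we invoke none of these results. Our contribution is to
carry the device over to the present model, and to observe that the ratio
is monotone on the whole positive region.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:cont} states
the theorem and a consequence for unrestricted optima, and
Section~\ref{sec:disc} concludes. Appendix~\ref{app:proofs} contains the
proofs.

\section{Model}\label{sec:model}

The setting and notation are those of APV. An agent has a private type
$\theta\in\Theta=[\uth,\oth]$, with distribution function $P$ and
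continuous density $p>0$. A contract specifies a decision $q$ in a
compact interval $Q\subset\mathbb R_+$ and a payment $t\in\mathbb R$. It
gives $v(q,\theta)-t$ to the agent and $B(q,\theta)+t$ to the principal.
We also write $x$ for a generic type and $y$ for a generic element of $Q$.

\begin{assumption}\label{A1}
The functions $v$ and $B$ are $C^3$ on $Q\times\Theta$, with
$v_\theta>0$. The reservation utility is zero.
\end{assumption}

\subsection*{The principal's problem}

A mechanism is a measurable pair $(q,t):\Theta\to Q\times\mathbb R$, and
its rent is $U(\theta):=v(q(\theta),\theta)-t(\theta)$. The problem is
\begin{equation}\tag{$\Pi$}\label{Pi}
\max_{q(\cdot),\,t(\cdot)}\ \int_\Theta
\bigl[B(q(\theta),\theta)+t(\theta)\bigr]p(\theta)\,d\theta
\end{equation}
subject to participation, $U\ge0$, and incentive compatibility, which we
write as
\begin{equation}\tag{IC}\label{IC}
U(\theta)-U(x)\ \ge\ v(q(x),\theta)-v(q(x),x)
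\qquad\text{for all }\theta,x\in\Theta .
\end{equation}
An allocation $q$ is \emph{implementable} if \eqref{IC} holds for some $t$.

We use two standard identities. By \eqref{IC}, applied in both
directions, $U$ is Lipschitz. Also by \eqref{IC}, $U-v(q(x),\cdot)$ is
minimized at $x$. This gives the envelope formula \citep[cf.][]{MS2002}
\begin{equation}\label{eq:env}
U'(x)=v_\theta(q(x),x)\qquad\text{for almost every }x .
\end{equation}
Integration by parts then shows that expected profit is $\J(q)-U(\uth)$,
where
\[
\J(q):=\int_\Theta f(q(x),x)\,p(x)\,dx,
\qquad
f:=v+B-\frac{1-P}{p}\,v_\theta .
\]

\begin{assumption}\label{A2}
The virtual surplus $f$ is strictly concave in the decision.
\end{assumption}

The \emph{relaxed solution} $q_1(\theta)$ is the maximizer of
$f(\cdot,\theta)$ on $Q$.

\subsection*{Failure of single crossing}

\begin{assumption}\label{A3}
We have $v_{qq\theta}(y,\theta)>0$ for $y>0$, and $v_{q\theta}(y,\theta)$
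has the sign of $y-q_0(\theta)$ for a continuous function
$q_0:\Theta\to\mathbb R$, the dividing curve.
\end{assumption}

The positive region is $CS_+:=\{(\theta,y):y>q_0(\theta)\}$.
Assumption~\ref{A3} is the part of APV's Assumption~3 that we need, in
the case their theorem treats, where $CS_+$ lies above the curve. It
implies that $v_\theta(\cdot,\theta)$ is strictly convex on $Q$ and
strictly increasing for $y\ge q_0(\theta)$. We do not impose their
Assumptions~4 and~5.

\section{Continuity}\label{sec:cont}

\subsection{Continuity without crossing}

On $CS_+$ define the distortion--rent ratio
\[
R(y,\theta):=-\frac{f_q(y,\theta)}{v_{q\theta}(y,\theta)} .
\]
When $q_1>q_0$, APV impose the following condition.

\begin{assumptionH}
For each $\theta$, the function $R(\cdot,\theta)$ is strictly increasing
on $\{y\in Q:y\ge q_1(\theta)\}$.
\end{assumptionH}

Between the two curves the same property follows from the curvature
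assumptions already made.

\begin{lemma}\label{lem:ratio}
If $q_1>q_0$ and Assumption~H holds, then $R(\cdot,\theta)$ is strictly
increasing on $\{y\in Q:y>q_0(\theta)\}$ for each $\theta$.
\end{lemma}

Write $\C$ for the class of allocations that are implementable,
non-decreasing and c\`adl\`ag, and whose graph lies in
$CS_+$.\footnote{The proof is unchanged if the last requirement is read
as the weak inequality $q\ge q_0$.}

\begin{theorem}[APV, Theorem~1]\label{thm:main}
Suppose that $q_0$ is non-decreasing, that $q_1>q_0$, and that
Assumption~H holds. Then every allocation $q$ that solves \eqref{Pi}
within $\C$ is continuous on $[\uth,\oth)$. It is continuous on $\Theta$
if $q(\oth)=q(\oth^-)$.
\end{theorem}

APV also take $q_1$ to be increasing, which is not needed. The proof, in
Appendix~\ref{app:proofs}, has three steps. First, once marginal rent is
valued at a suitable constant $\lambda$, a decision $z$ inside a gap is
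better than the current decision at every type near the jump. Second, the
willingness to pay for $z$, namely $W=v(z,\cdot)-U$, has its unique
maximum at the jump. Third, selling $z$ at a price $s$ just below that
maximum raises profit, because the term in $\lambda$ integrates to zero
over the types that buy. See Figure~\ref{fig}.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=5.2cm,y=3.4cm,font=\small]
  \draw[->] (0,0) -- (1.05,0) node[right] {$\theta$};
  \draw[->] (0,0) -- (0,1.05) node[above] {$W$};
  \fill[black!15] (0.38,0.72) -- (0.5,0.9) -- (0.59,0.72) -- cycle;
  \draw[line width=1.2pt] (0,0.2) .. controls (0.1,0.32) and (0.2,0.45)
    .. (0.3,0.6) -- (0.5,0.9) -- (0.65,0.6)
    .. controls (0.77,0.36) and (0.88,0.36) .. (1,0.52);
  \draw[dashed] (0,0.72) node[left] {$s$} -- (1,0.72);
  \draw[dotted] (0.38,0.72) -- (0.38,0);
  \draw[dotted] (0.5,0.9) -- (0.5,0);
  \draw[dotted] (0.59,0.72) -- (0.59,0);
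  \node[anchor=base] at (0.38,-0.13) {$a$};
  \node[anchor=base] at (0.5,-0.13) {$\tau$};
  \node[anchor=base] at (0.59,-0.13) {$b$};
  \begin{scope}[shift={(1.35,0)}]
  \draw[->] (0,0) -- (1.05,0) node[right] {$\theta$};
  \draw[->] (0,0) -- (0,1.05) node[above] {$q$};
  \draw[black!45] (0,0.08) -- (1,0.4) node[right] {$q_0$};
  \draw[line width=1.2pt] (0,0.26) -- (0.5,0.42) node[right] {$l$};
  \draw[line width=1.2pt] (0.5,0.8) node[left] {$u$} -- (1,0.97);
  \draw[dotted] (0.5,0) -- (0.5,0.8);
  \draw[dashed,line width=1.1pt] (0.38,0.61) node[left] {$z$} -- (0.59,0.61);
  \draw (0.38,0) -- (0.38,-0.02);
  \draw (0.59,0) -- (0.59,-0.02);
  \node[anchor=base] at (0.38,-0.13) {$a$};
  \node[anchor=base] at (0.5,-0.13) {$\tau$};
  \node[anchor=base] at (0.59,-0.13) {$b$};
  \end{scope}
\end{tikzpicture}
\caption{Adding one contract (schematic). Left: the willingness to pay
for $z$ exceeds the price $s$ only between $a$ and $b$. Right: these
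types move to $z$, and all others keep their contracts.}
\label{fig}
\end{figure}

\subsection{Scope}

The argument uses the shape of the allocation only near the jump. It
therefore also restricts optima that are not monotone, or that leave
$CS_+$ at other types.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem~\ref{thm:main}, let a c\`adl\`ag
allocation $q$ solve \eqref{Pi} among all implementable allocations. Then
there is no $\tau\in(\uth,\oth)$ with $q_0(\tau)\le q(\tau^-)<q(\tau)$.
\end{corollary}

\begin{remark}[Participation]
A larger menu lowers no type's rent, and the proof never uses
$v_\theta>0$. Both results thus hold for \eqref{Pi} when $v_\theta$
changes sign, as it does in APV's procurement application, and when the
reservation utility depends on the type.
\end{remark}

\section{Discussion}\label{sec:disc}

The continuity theorem rests on two separate facts. The agent's
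preferences make it possible to sell a decision from the gap to types
near the jump and to no one else. The monotonicity of the ratio makes
that sale profitable. The first fact may fail when the jump starts below
the dividing curve, and the second may fail without Assumption~H. APV
leave both cases open when $q_1>q_0$, and we do not settle them.

\begingroup\singlespacing
\endgroup

\appendix
\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:ratio}]
If $q_0(\theta)<y<y'\le q_1(\theta)$, then
$f_q(y,\theta)>f_q(y',\theta)\ge0$ by Assumption~\ref{A2} and
$0<v_{q\theta}(y,\theta)<v_{q\theta}(y',\theta)$ by Assumption~\ref{A3}.
Hence $R(y,\theta)<R(y',\theta)$. From $q_1(\theta)$ upward,
Assumption~H applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(q,t)$ be optimal within $\C$, with rent $U$. As $q$ is
non-decreasing and right-continuous, it suffices to rule out
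$l:=q(\tau^-)<u:=q(\tau)$ at an interior type $\tau$. Suppose this occurs
and fix any $z\in(l,u)$. Since $q\ge q_0$, we have $l\ge q_0(\tau)$.

\emph{(a) Near the jump, $z$ is better.} Put
\[
\lambda:=R(z,\tau)\,p(\tau),\qquad
L(y,x):=f(y,x)\,p(x)+\lambda\,v_\theta(y,x).
\]
For $y\in(l,u)$ the derivative
$L_q(y,\tau)=p(\tau)\,v_{q\theta}(y,\tau)\,[R(z,\tau)-R(y,\tau)]$ has the
sign of $z-y$, by Lemma~\ref{lem:ratio}. So $L(z,\tau)$ exceeds both
$L(l,\tau)$ and $L(u,\tau)$. Since $L$ and $q_0$ are continuous and $l,u$
are the one-sided limits of $q$ at $\tau$, there is an open interval $N$,
with $\tau\in N\subset(\uth,\oth)$, such that
\begin{equation}\label{eq:N}
L(z,x)>L(q(x),x)\quad\text{and}\quad z>q_0(x)\qquad\text{for all }x\in N .
\end{equation}

\emph{(b) Willingness to pay peaks at the jump.} Let
$W(\theta):=v(z,\theta)-U(\theta)$. It is Lipschitz, and by \eqref{eq:env}
\begin{equation}\label{eq:W}
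W'(x)=v_\theta(z,x)-v_\theta(q(x),x)\qquad\text{for almost every }x .
\end{equation}
On $N$ both decisions lie above the dividing curve, so the right side has
the sign of $z-q(x)$. Within $N$, therefore, $W$ strictly increases up to
$\tau$ and strictly decreases afterwards.

Now fix any $\theta\in\Theta\setminus\{\tau\}$ and let
\[
g(y):=v(y,\theta)-v(y,\tau)=\int_\tau^\theta v_\theta(y,x)\,dx .
\]
If $\theta>\tau$, then $g$ is strictly convex. If $\theta<\tau$, then $g$
is strictly decreasing on $[l,u]$, because $l\ge q_0(\tau)\ge q_0(x)$ for
$x\le\tau$. In either case
\begin{equation}\label{eq:max}
g(z)\ <\ \max\{g(l),g(u)\}\ \le\ U(\theta)-U(\tau),
\end{equation}
where the second inequality is \eqref{IC} with $x\uparrow\tau$ and with
$x=\tau$. Rearranged, \eqref{eq:max} gives $W(\theta)<W(\tau)$.

\emph{(c) Selling $z$.} By (b) and the compactness of
$\Theta\setminus N$, there is a price $s$ with
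$\max_{\Theta\setminus N}W<s<W(\tau)$. The set $\{W\ge s\}$ is then an
interval $[a,b]\subset N$, with $a<\tau<b$ and $W(a)=W(b)=s$. Add $(z,s)$
to the menu, assign it to the types in $[a,b)$, and leave all other types
with their contracts. Each type obtains
$\max\{U(\theta),\,v(z,\theta)-s\}$, the most that the enlarged menu
offers it. The new mechanism thus satisfies incentive compatibility and
participation. Its allocation $\tilde q$ is c\`adl\`ag, is non-decreasing
because $l<z<u$, and has its graph in $CS_+$ by \eqref{eq:N}. Hence
$\tilde q\in\C$.

The rent of $\uth$ is unchanged, so by \eqref{eq:W} profit changes by
\[
\J(\tilde q)-\J(q)
=\int_a^b\bigl[L(z,x)-L(q(x),x)\bigr]\,dx-\lambda\,\bigl[W(b)-W(a)\bigr].
\]
The integral is positive by \eqref{eq:N}, and the last term is zero. This
contradicts optimality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Given such a $\tau$, we again have $q_0(\tau)\le l<u$. The preceding
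proof uses $q\in\C$ in only two other places. One is to show that
$\tilde q\in\C$, which is no longer required. The other is to sign
\eqref{eq:W} on $N$. The right side of \eqref{eq:W} tends to
$v_\theta(z,\tau)-v_\theta(l,\tau)>0$ as $x\uparrow\tau$, and to
$v_\theta(z,\tau)-v_\theta(u,\tau)<0$ as $x\downarrow\tau$. It therefore
has the required signs once $N$ is small enough, and the same
contradiction follows.
\end{proof}

\end{document}
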